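\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[Minimal surfaces in hyperbolic spaces]{Minimal surfaces in hyperbolic spaces and the Ricci condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lawson's problem of describing the minimal surfaces isometric to a given one when the ambient curvature is negative. We prove that a minimal surface in a hyperbolic space of any dimension that satisfies the Ricci condition $\Delta\log(-1-K)=4K$ lies in a totally geodesic $\mathbb{H}^3$. Thus a minimal surface in $\mathbb{H}^3$ has no isometric minimal deformations, in any codimension and even locally, other than its associated family. We then consider superconformal surfaces in $\mathbb{H}^{2r-1}$. For every $r\ge3$ this rigidity can fail, but only if the surface carries a nontrivial polynomial Killing field. It holds for compact superconformal surfaces in odd dimensional hyperbolic manifolds, and also when $r$ is prime and the Hopf differential has a zero.
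\end{abstract}

\maketitle

\section{Introduction}

A simply connected minimal surface in a space form can be deformed isometrically through minimal surfaces, namely along its associated family. Lawson \cite{L71,L80} asked what else is possible when the codimension is allowed to grow:

\begin{quotation}
\textit{Let $g$ be a minimal surface in a space form of curvature $c$. Describe, up to congruence, the minimal surfaces isometric to $g$ in the space forms of curvature $c$ of all dimensions.}
\end{quotation}

The first case to consider is that of codimension one. The Gaussian curvature $K$ of a minimal surface in a three-dimensional space form satisfies the Ricci condition $\Delta\log(c-K)=4K$ wherever $K<c$, and this condition characterizes such metrics locally \cite{L70}. In this case the problem is therefore to find all minimal surfaces that satisfy the Ricci condition.

For $c=0$ this was done by Lawson \cite{L71}. The surfaces isometric to a minimal surface $g$ in $\mathbb{R}^3$, with associated family $g_\theta$, are the orthogonal sums $\cos\varphi\, g_\theta\oplus\sin\varphi\, g_{\theta+\pi/2}$ in $\mathbb{R}^6$. Arbitrary minimal surfaces in Euclidean spaces were treated by Calabi \cite{C}. Both arguments depend on the Weierstrass representation. For $c>0$, Lawson conjectured a description by similar sums; see \cite{N,V99,V08}.

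This paper concerns hyperbolic spaces, where the Ricci condition reads
\[
\Delta\log(-1-K)=4K. \tag{$\ast$}
\]
The closest earlier work is that of Sakaki, who studied the Ricci condition in four-dimensional space forms \cite{S94} and for surfaces that are exceptional in the sense of Johnson \cite{J,S92}. To our knowledge, the hyperbolic case has remained open without such restrictions on the normal bundle.

We settle it by proving that \textit{a minimal surface in $\mathbb{H}^n$ that satisfies $(\ast)$ lies in a totally geodesic $\mathbb{H}^3$}. No global hypothesis is needed. Hence, for every minimal surface in $\mathbb{H}^3$, the answer to Lawson's question is the associated family alone.

Minimal surfaces in $\mathbb{H}^3$ are the case $r=2$ of superconformal surfaces in $\mathbb{H}^{2r-1}$, and it is natural to ask whether all of these are rigid in the same sense. They are not. For each $r\geq3$ we construct a superconformal surface in $\mathbb{H}^{2r-1}$ that is isometric to substantial minimal surfaces in $\mathbb{H}^{2r+3}$. On the other hand, we show that a superconformal surface that is not rigid carries a nontrivial polynomial Killing field. From this we deduce rigidity for all compact superconformal surfaces in odd dimensional hyperbolic manifolds. When $r$ is prime, a single zero of the Hopf differential is enough. We do not treat Lawson's question for arbitrary minimal surfaces in $\mathbb{H}^n$, $n\ge4$.

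Our main tool is the harmonic sequence, for which we refer to Bolton and Woodward \cite{BW}. The squared lengths of its members depend only on the induced metric, a fact exploited by Bryant \cite{B} for surfaces of constant curvature. For superconformal surfaces the sequence is periodic \cite{BPW,H}. In hyperbolic space this forces the sequence of any isometric minimal surface to contain further timelike vectors, and all our rigidity results come from that observation. Polynomial Killing fields are a standard device in the theory of harmonic tori \cite{BFPP}.

Section 2 fixes the notation, and Section 3 contains the facts about harmonic sequences that we need, with proofs. Surfaces that satisfy $(\ast)$ are classified in Section 4. In Section 5 we study minimal surfaces isometric to a superconformal surface. The examples are constructed in Section 6, and the global results are proved in Section 7.

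\section{Preliminaries}

We view $\mathbb{H}^n$ as a sheet of the hyperboloid $\langle x,x\rangle=-1$ in the Lorentz space $\mathbb{L}^{n+1}$. We extend $\langle\cdot,\cdot\rangle$ complex bilinearly to $\mathbb{C}^{n+1}$ and put
$$
(a,b)=\langle a,\bar b\rangle .
$$
Orthogonality in $\mathbb{C}^{n+1}$ refers to this Hermitian form. It has signature $(n,1)$, so it is positive definite on $a^\perp$ whenever $(a,a)<0$.

Surfaces are connected and oriented. In a local complex coordinate $z=x+iy$ we write the metric as $ds^2=2E|dz|^2$, so that
$$
\Delta=\frac{2}{E}\,\partial\bar\partial \;\;\text{and}\;\; K=-\frac{1}{E}\,\partial\bar\partial\log E,
$$
where $\partial=\partial/\partial z$. An isometric immersion $f\colon M\to\mathbb{H}^n$ is minimal if and only if its coordinate functions satisfy
\begin{equation}\label{L}
\partial\bar\partial\phi=E\phi .
\end{equation}
In that case $f$, $E$ and all solutions of \eqref{L} are real analytic. We call $f$ \emph{substantial} if its image spans $\mathbb{L}^{n+1}$.

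The \emph{order} $\iota(f)$ of a minimal surface $f$ is the least $m\ge1$ such that $\langle\partial^mf,f\rangle$ is not identically zero, and $\iota(f)=\infty$ if there is no such $m$. This does not depend on the coordinate. Differentiating the products of total degree $i+j-1$, we find inductively that
\begin{equation}\label{iso}
\langle\partial^if,\partial^jf\rangle=(-1)^j\langle\partial^{i+j}f,f\rangle\;\;\text{for}\;\;1\le i+j\le\iota(f).
\end{equation}
By symmetry, a finite order is even. Since $f$ is conformal, we always have $\iota(f)\ge4$. If $\iota(f)=2s$, the \emph{Hopf differential} of $f$ is
$$
Q_f\,dz^{2s},\;\;\text{where}\;\; Q_f=-\langle\partial^{2s}f,f\rangle=(-1)^{s+1}\langle\partial^sf,\partial^sf\rangle .
$$
It is globally defined. It is also holomorphic, because \eqref{L} and \eqref{iso} give
$$
\bar\partial\langle\partial^sf,\partial^sf\rangle=2\langle\partial^{s-1}(Ef),\partial^sf\rangle=0 .
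$$

A minimal surface $g\colon M\to\mathbb{H}^{2r-1}$, $r\geq2$, is called \emph{superconformal} if $\iota(g)=2r$. Geometrically, $g$ is substantial and its curvature ellipses of orders $1,\dots,r-2$ are circles. Every minimal surface in $\mathbb{H}^3$ that is not totally geodesic is superconformal.

Let $g$ be a simply connected minimal surface with second fundamental form $\alpha$. Its \emph{associated family} (see \cite{DG}) consists of the minimal isometric immersions $g_\theta$, into the same space, whose second fundamental forms satisfy
$$
\alpha_\theta(\partial,\partial)=e^{i\theta}\,T_\theta\,\alpha(\partial,\partial),
$$
where $T_\theta$ is a parallel isometry between the normal bundles. Let $\Omega\subset M$ be open and connected. We say that $f\colon\Omega\to\mathbb{H}^n$ is \emph{associate} to $g$ if $f$, viewed as a map into the smallest totally geodesic submanifold that contains its image, is congruent to some $g_\theta|_\Omega$.

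\section{Harmonic sequences and superconformal surfaces}

Starting from the metric alone, we set $h_0=-1$, $h_1=E$ and define real functions $h_2,h_3,\dots$ by
\begin{equation}\label{toda}
\frac{h_{k+1}}{h_k}=\frac{h_k}{h_{k-1}}+\partial\bar\partial\log|h_k| ,
\end{equation}
for as long as $h_k$ has no zeros. We abbreviate
$$
u_k=\partial\log|h_k| \;\;\text{and}\;\; v_k=h_k/h_{k-1},
$$
so that $v_{k+1}=v_k+\bar\partial u_k$ and $\partial v_k=(u_k-u_{k-1})v_k$. For a scalar or vector valued solution $\phi$ of \eqref{L}, we put
$$
\phi_0=\phi\;\;\text{and}\;\;\phi_{k+1}=\partial\phi_k-u_k\phi_k .
$$
Since $u_0=0$, for $k\ge1$ the function $\phi_k$ equals $\partial^k\phi$ plus a combination of $\partial\phi,\dots,\partial^{k-1}\phi$. Thus, for a minimal surface $f$,
\begin{equation}\label{iso2}
\langle f_i,f_j\rangle=\langle\partial^if,\partial^jf\rangle\;\;\text{if}\;\; i+j\le\iota(f).
\end{equation}

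\begin{lemma}\label{seq}
Suppose that $h_1,\dots,h_m$ have no zeros, and let $1\le k\le m+1$. For any solution $\phi$ of \eqref{L} and any minimal isometric immersion $f$ into $\mathbb{H}^n$, we have:

(i) $\bar\partial\phi_k=-v_k\phi_{k-1}$.

(ii) $(f_k,f_{k-1})=0$ and $(f_k,f_k)=h_k$.

(iii) $(f_k,f_l)=0$ if $l\ge0$ and $0<k-l<\iota(f)$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) are clear for $k=1$. If (i) holds for some $k\le m$, then
\begin{align*}
\bar\partial\phi_{k+1}&=-\partial(v_k\phi_{k-1})-(\bar\partial u_k)\phi_k+u_kv_k\phi_{k-1}\\
&=-(v_k+\bar\partial u_k)\phi_k=-v_{k+1}\phi_k .
\end{align*}
This proves (i). For $1\le k,l\le m$ it follows that
\begin{align}
\partial(f_k,f_l)&=(f_{k+1},f_l)+u_k(f_k,f_l)-v_l(f_k,f_{l-1}),\label{d1}\\
\bar\partial(f_k,f_l)&=(f_k,f_{l+1})+\bar u_l(f_k,f_l)-v_k(f_{k-1},f_l),\label{d2}
\end{align}
and \eqref{d2} is valid for $k=m+1$ as well. Suppose that (ii) holds for some $k\le m$. Then \eqref{d1} with $l=k$ gives $(f_{k+1},f_k)=0$, and \eqref{d2} applied to this product gives $(f_{k+1},f_{k+1})=v_{k+1}h_k=h_{k+1}$.

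Finally, if all products $(f_k,f_l)$ with $k-l=s$ vanish, then \eqref{d1} shows that those with $k-l=s+1$ are multiples of $(f_{s+1},f_0)$. So (iii) follows from (ii) and \eqref{iso2} by induction on $k-l$.
\end{proof}

\begin{lemma}\label{super}
Let $g\colon M\to\mathbb{H}^{2r-1}$ be superconformal and put $\nu=2r$. At the points where $Q_g\ne0$, the functions $h_1,\dots,h_{\nu-1}$ are positive, the vectors $g_0,\dots,g_{\nu-1}$ form an orthogonal basis of $\mathbb{C}^\nu$, and
$$
g_\nu=Q_g\,g,\quad h_\nu=-|Q_g|^2,\quad h_{\nu-1}=|Q_g|^2/E,\quad h_r=|Q_g| .
$$
\end{lemma}

\begin{proof}
Let $1\le k<\nu$ and suppose that $h_1,\dots,h_{k-1}$ are positive. The vector $g_k$ is orthogonal to $g$, and it is not zero because $\langle g_k,\partial^{\nu-k}g\rangle=\pm Q_g$. Hence $h_k>0$.

By Lemma \ref{seq}(iii), the vectors $g_0,\dots,g_{\nu-1}$ are mutually orthogonal and $g_\nu$ is orthogonal to $g_1,\dots,g_{\nu-1}$. Thus $g_\nu=Q_gg$ and $h_\nu=-|Q_g|^2$. Applying $\bar\partial$, we obtain $Q_g\bar\partial g=-v_\nu g_{\nu-1}$, and comparing lengths gives the value of $h_{\nu-1}$.

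Both $g_r$ and $\bar g_r$ are orthogonal to the $\nu-1$ mutually orthogonal vectors $g,g_j,\bar g_j$, $1\le j<r$. They are therefore proportional, and $h_r=|\langle g_r,g_r\rangle|=|Q_g|$.
\end{proof}

We call a simply connected coordinate domain an \emph{adapted chart} if $Q_g=1$ on it. Such charts cover the complement $M_0$ of the zeros of the Hopf differential. On an adapted chart we have $h_\nu=h_0$ and $v_\nu=-E$, so \eqref{toda} gives $h_{\nu+1}=h_1$. Hence the sequence $h_k$ has period $\nu$. We extend it periodically to all $k\in\mathbb{Z}$. Then \eqref{toda} holds for every $k$, and $h_{-1}=1/E$.

For a solution $\phi$ of \eqref{L} and $k\le0$, we define $\phi_{k-1}=-\bar\partial\phi_k/v_k$. The computations in the proof of Lemma \ref{seq}, read as a downward induction, show that
\begin{equation}\label{sys}
\partial\phi_k=\phi_{k+1}+u_k\phi_k,\quad\bar\partial\phi_k=-v_k\phi_{k-1}\;\;\text{for all}\;\;k\in\mathbb{Z},
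\end{equation}
and that \eqref{d1}, \eqref{d2} and Lemma \ref{seq}(ii), (iii) hold for all integer indices. Conversely, any sequence that satisfies \eqref{sys} arises in this way from its term $\phi_0$.

We say that a solution of \eqref{sys} has \emph{multiplier} $\lambda$ if $\phi_{k+\nu}=\lambda\phi_k$ for all $k$. For such solutions, \eqref{sys} is a closed linear system of first order. They are therefore determined by the values of $\phi_0,\dots,\phi_{\nu-1}$ at one point.

\begin{lemma}\label{ass}
Let $g\colon M\to\mathbb{H}^{2r-1}$ be a simply connected superconformal surface. Then $g_\theta$ is superconformal, with Hopf differential $e^{2i\theta}Q_g\,dz^\nu$. Any superconformal isometric immersion of a connected open subset of $M$ into $\mathbb{H}^{2r-1}$ is associate to $g$, and it is determined up to congruence by its Hopf differential.
\end{lemma}

\begin{proof}
Put $f=g_\theta$ and work on $M_0$. Since $g_2=\alpha(\partial,\partial)$, we have $f_2=e^{i\theta}T_\theta g_2$. Suppose that $f_k=e^{i\theta}T_\theta g_k$ for some $2\le k<r$. Then $\langle f_k,f_2\rangle=e^{2i\theta}\langle g_k,g_2\rangle=0$, so $\partial f_k$ and $\partial g_k$ are normal vectors. As $T_\theta$ is parallel, $f_{k+1}=e^{i\theta}T_\theta g_{k+1}$. Hence $\langle f_k,f_k\rangle=e^{2i\theta}\langle g_k,g_k\rangle$ for $2\le k\le r$, which proves the first claim.

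Now let $f$ be any superconformal isometric immersion into $\mathbb{H}^{2r-1}$. By Lemma \ref{super}, $|Q_f|=h_r=|Q_g|$, so $Q_f=e^{2i\theta}Q_g$ for a constant $\theta$. On an adapted chart, the sequences of $f$ and $g_\theta$ both have multiplier $e^{2i\theta}$. Thus $f=Ag_\theta$ for a constant matrix $A$, which preserves the Hermitian form by Lemma \ref{super}. The matrix $A$ is real, since both maps are real and $g_\theta$ is substantial. By analyticity, $f=Ag_\theta$ on the whole domain of $f$.
\end{proof}

From now on we write $g^\lambda$, $|\lambda|=1$, for a member of the associated family with Hopf differential $\lambda Q_g\,dz^\nu$. Its sequence has multiplier $\lambda$.

\section{Minimal surfaces that satisfy the Ricci condition}

The following proposition compares the Cauchy--Schwarz inequality for the spacelike vector $f_r$ with the reverse inequality for the timelike vector $f_{2r}$.

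\begin{proposition}\label{key}
Let $f\colon M\to\mathbb{H}^n$ be a minimal surface with $\iota(f)\ge2r$, where $r\geq2$. Suppose that, on some coordinate domain, $h_1,\dots,h_{2r-1}$ have no zeros and
$$
h_{2r}=-h_r^2 .
$$
Then $f$ is a superconformal surface in a totally geodesic $\mathbb{H}^{2r-1}$.
\end{proposition}

\begin{proof}
Put $q=-\langle f_{2r},f\rangle$. By \eqref{iso} and \eqref{iso2}, we have $|q|=|(f_r,\bar f_r)|$. The vectors $f_r$ and $\bar f_r$ lie in the positive definite space $f^\perp$, so
$$
|q|\le h_r .
$$
The vector $w=f_{2r}-qf$ also lies in $f^\perp$. Therefore
$$
0\le(w,w)=h_{2r}+|q|^2=|q|^2-h_r^2 .
$$
It follows that $|q|=h_r\neq0$ and $w=0$. Thus $\iota(f)=2r$, the function $q=Q_f$ is holomorphic, and
$$
f_{2r}=qf,\qquad q\,\bar\partial f=-v_{2r}f_{2r-1}.
$$

By Lemma \ref{seq}, the vectors $f_0,\dots,f_{2r-1}$ are linearly independent, and these two identities show that their span is invariant under $\partial$ and $\bar\partial$. So it is a constant subspace of complex dimension $2r$. By analyticity, it is the complex span of $f(M)$. Hence $f(M)$ spans a Lorentzian subspace of dimension $2r$.
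\end{proof}

\begin{theorem}\label{main}
Let $f\colon M\to\mathbb{H}^n$ be a minimal surface. If $K<-1$ and the Ricci condition $(\ast)$ holds on a nonempty open subset of $M$, then $f(M)$ lies in a totally geodesic $\mathbb{H}^3$.
\end{theorem}

\begin{proof}
We work on a coordinate domain inside that subset. From \eqref{toda} with $k=1$ we get
$$
h_2=E^2(-1-K)>0 .
$$
Hence $\Delta\log h_2=-4K+\Delta\log(-1-K)=0$, and \eqref{toda} with $k=2$ gives $h_3=h_2^2/h_1>0$. Using \eqref{toda} with $k=3$ and then with $k=1$, we find
$$
\frac{h_4}{h_3}=\frac{h_2}{h_1}-\partial\bar\partial\log h_1=\frac{h_1}{h_0}=-h_1 .
$$
Thus $h_4=-h_2^2$. Since every minimal surface has order at least $4$, Proposition \ref{key} applies with $r=2$.
\end{proof}

This answers Lawson's question for every minimal surface in $\mathbb{H}^3$.

\begin{corollary}\label{H3}
Let $g\colon M\to\mathbb{H}^3$ be a simply connected minimal surface. Then, for every $n$, any minimal isometric immersion of a connected open subset of $M$ into $\mathbb{H}^n$ is associate to $g$.
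\end{corollary}

\begin{proof}
If $K\equiv-1$, the Gauss equation shows that both surfaces are totally geodesic. Otherwise $(\ast)$ holds on an open dense subset, and we apply Theorem \ref{main} and Lemma \ref{ass}.
\end{proof}

\section{Minimal surfaces isometric to a superconformal surface}

In this section $g\colon M\to\mathbb{H}^{2r-1}$ is a simply connected superconformal surface and $\nu=2r$. We let $f\colon\Omega\to\mathbb{H}^n$ be a substantial minimal isometric immersion of a connected open subset of $M$, and we work on an adapted chart contained in $\Omega$.

By \eqref{d1} and \eqref{d2}, the doubly infinite matrix $G$ with entries
$$
G_{kl}=(f_k,f_l)/h_l
$$
is a solution of the system
\begin{align}
\partial X_{kl}&=X_{k+1,l}-X_{k,l-1}+(u_k-u_l)X_{kl},\label{lax1}\\
\bar\partial X_{kl}&=v_{l+1}X_{k,l+1}-v_kX_{k-1,l}.\label{lax2}
\end{align}
We refer to the entries with $k-l=m$ as the \emph{$m$-th diagonal}, and we call a matrix \emph{periodic} if $X_{k+\nu,l+\nu}=X_{kl}$ for all $k,l$.

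\begin{proposition}\label{per}
The matrix $G$ is periodic. Moreover, there is a constant linear map $U$ of $\mathbb{C}^{n+1}$ such that $f_{k+\nu}=Uf_k$ for all $k\in\mathbb{Z}$.
\end{proposition}

\begin{proof}
We first claim that, for each point $z_0$ and each $m\geq1$, the numbers $G_{j\nu+m,j\nu}(z_0)$, $j\in\mathbb{Z}$, are bounded.

The map $F=f_{j\nu}$ solves \eqref{L} and satisfies $(F,F)=-1$. Its derivatives $\partial F=f_{j\nu+1}$ and $\bar\partial F=Ef_{j\nu-1}$ are orthogonal to $F$ and have squared length $E$. Consider the scalar solution
$$
\phi(z)=(F(z),F(z_0))
$$
of \eqref{L}. The component of $F(z_0)$ in the positive definite space $F(z)^\perp$ has squared length $|\phi(z)|^2-1$. Hence
$$
|\partial\phi|^2\le E|\phi|^2,\qquad|\bar\partial\phi|^2\le E|\phi|^2,\qquad\phi(z_0)=-1 .
$$
So $\phi$ is bounded on a closed disc around $z_0$ by a constant that is independent of $j$. By the interior estimates for \eqref{L}, each derivative of $\phi$ at $z_0$ is bounded independently of $j$. Since the coefficients of \eqref{sys} are periodic, $\phi_m(z_0)=-G_{j\nu+m,j\nu}(z_0)$, and the claim follows.

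We now show by induction on $m\geq0$ that the $m$-th diagonal of $G$ is periodic. This is clear for $m=0$. Assume it for $m$, and put $a_l=G_{l+m+1,l}$. By \eqref{lax1}, the difference $a_l-a_{l-1}$ has period $\nu$ in $l$. Hence $b=a_{l+\nu}-a_l$ does not depend on $l$, and $a_{j\nu}=a_0+jb$. The claim forces $b=0$, which completes the induction. The negative diagonals are periodic because the form $(\cdot,\cdot)$ is Hermitian.

Fix $z_0$. By \eqref{sys}, every derivative of $f$ at $z_0$ is a combination of the vectors $f_k(z_0)$. As $f$ is analytic and substantial, these vectors span $\mathbb{C}^{n+1}$. Choose a basis among them and define $U$ on it by $Uf_k(z_0)=f_{k+\nu}(z_0)$. Since $G$ is periodic, $U$ preserves the Hermitian form, and so it is invertible. For any $k$, the vector $Uf_k(z_0)-f_{k+\nu}(z_0)$ is orthogonal to the image of the basis, and hence it is zero. The analytic solutions $(Uf_k)$ and $(f_{k+\nu})$ of \eqref{sys} thus agree at $z_0$, together with all their derivatives, and therefore they coincide.
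\end{proof}

A \emph{polynomial Killing field} of $g$ on an adapted chart is a periodic solution $X$ of \eqref{lax1} and \eqref{lax2} that has only finitely many nonzero diagonals. These equations ensure that the map
$$
(\phi_k)\mapsto\Big(\sum_lX_{kl}\phi_l\Big)
$$
takes solutions of \eqref{sys} to solutions. On solutions with multiplier $\lambda$, it is given by the $\nu\times\nu$ matrix of Laurent polynomials
\begin{equation}\label{Y}
Y_{kl}(\lambda)=\sum_jX_{k,l+j\nu}\lambda^j,\qquad0\le k,l<\nu .
\end{equation}
So this is the usual notion, except that $Y$ is allowed to take values in the full matrix algebra. We call $X$ \emph{trivial} if $Y$ is a multiple of the identity by a Laurent polynomial with constant coefficients.

The \emph{leading index} of a nonzero field $X$ is the least $m$ for which its $m$-th diagonal is not identically zero. The leading index of a trivial field is divisible by $\nu$.

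\begin{lemma}\label{lead}
If a polynomial Killing field $X$ has leading index $m$, then $X_{l+m,l}$ is a nonzero constant that does not depend on $l$.
\end{lemma}

\begin{proof}
Equation \eqref{lax1} on the $(m-1)$-th diagonal shows that $q=X_{l+m,l}$ is independent of $l$. Equation \eqref{lax2} on the $m$-th diagonal gives $\bar\partial q=0$. Summing \eqref{lax1} over one period of the $m$-th diagonal, we obtain $\nu\,\partial q=0$.
\end{proof}

\begin{theorem}\label{killing}
If $f$ is not associate to $g$, then $\iota(f)<\nu$ and $g$ has a nontrivial polynomial Killing field, whose leading index is congruent to $\iota(f)$ modulo $\nu$.
\end{theorem}

\begin{proof}
Lemma \ref{super} gives $h_\nu=-h_r^2$. If $\iota(f)\ge\nu$, then $f$ is associate to $g$ by Proposition \ref{key} and Lemma \ref{ass}. Hence $m=\iota(f)<\nu$.

Define $G'_{kl}=G_{kl}$ for $k>l$ and $G'_{kl}=0$ for $k\le l$. The identity matrix $I$ solves \eqref{lax1} and \eqref{lax2}, and so does $G-I$. The diagonals of index $-1$, $0$ and $1$ of $G-I$ vanish, and each equation involves only two adjacent diagonals. Therefore $G'$ is a solution too. It is periodic by Proposition \ref{per}. By Lemma \ref{seq}(iii), its first nonzero diagonal is the $m$-th one, which contains $G_{m,0}=Q_f$.

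Let $\sum_{j=0}^{n+1}c_jt^j$, with $c_{n+1}=1$, be the characteristic polynomial of $U$, and put
$$
X_{kl}=\sum_{j=0}^{n+1}c_j\,G'_{k+j\nu,\,l}\,.
$$
This is again a periodic solution, because $u_k$ and $v_k$ are periodic. For $k>l$, the Cayley--Hamilton theorem gives
$$
X_{kl}=\frac1{h_l}\Big(\sum_jc_jU^jf_k,\,f_l\Big)=0 .
$$
For $k-l<m-(n+1)\nu$ every term of the sum vanishes, and for $k-l=m-(n+1)\nu$ only the last term survives. Thus $X$ is a polynomial Killing field with leading index $m-(n+1)\nu$. It is nontrivial since $0<m<\nu$.
\end{proof}

\section{A class of superconformal surfaces that are not rigid}

We now show that Corollary \ref{H3} does not extend to any larger odd dimension.

\begin{theorem}\label{ex}
For every $r\ge3$ there exist a simply connected superconformal surface $g\colon M\to\mathbb{H}^{2r-1}$ and a substantial minimal surface $f\colon M\to\mathbb{H}^{2r+3}$ that is isometric to $g$.
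\end{theorem}

\begin{proof}
We begin by constructing superconformal surfaces that are invariant under a screw motion. Put $h_0=-1$ and $h_r=1$. On an open interval $J$, choose positive functions $h_1(x),\dots,h_{r-1}(x)$ that solve the ordinary differential equations \eqref{toda} for $1\le k\le r-1$. Extend the sequence by $h_{-k}=1/h_k$ and $h_{k+\nu}=h_k$, where $\nu=2r$. Then \eqref{toda} holds for all $k$ on $M=J\times\mathbb{R}$, and this is the integrability condition of \eqref{sys}.

For $|\lambda|=1$, let $W$ be the $\nu$-dimensional space of scalar solutions of \eqref{sys} with multiplier $\lambda$. Since
$$
\partial\Big(\frac{\phi_k\bar\psi_k}{h_k}\Big)=\frac{\phi_{k+1}\bar\psi_k}{h_k}-\frac{\phi_k\bar\psi_{k-1}}{h_{k-1}},
$$
the sum
$$
H(\phi,\psi)=\sum_{k=0}^{\nu-1}\frac{\phi_k\bar\psi_k}{h_k}
$$
is constant on $M$. It defines a Hermitian form of signature $(\nu-1,1)$ on $W$. A substitution in \eqref{sys} shows that the sequence of $\bar\phi$ is
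$$
(\bar\phi)_k=(-1)^{k+1}h_k\,\overline{\phi_{-k}} .
$$
Hence $W$ is invariant under conjugation, and $H(\bar\phi,\bar\psi)=\overline{H(\phi,\psi)}$. So $W$ has an $H$-orthonormal basis of real functions, which we take as the coordinates of a map $g\colon M\to\mathbb{L}^\nu$. Orthonormality is equivalent to
$$
(g_k,g_l)=h_k\delta_{kl},\qquad0\le k,l<\nu .
$$
Since also $g_\nu=\lambda g$, after a change of sign $g$ is a superconformal surface in $\mathbb{H}^{\nu-1}$, with $E=h_1$ and $Q_g=\lambda$.

The coefficients of \eqref{sys} do not depend on $y$. So $\partial_y$ acts on $W$ and is skew for $H$. Thus $\partial_yg=Bg$ for a constant skew-adjoint endomorphism $B$ of $\mathbb{L}^\nu$, and \eqref{sys} gives
\begin{equation}\label{B}
-iBg_k=g_{k+1}+u_kg_k+v_kg_{k-1},
\end{equation}
where $u_k$ and $v_k$ are real. In the basis $g_0,\dots,g_{\nu-1}$, the determinant of $-iB$ is a Laurent polynomial in $\lambda$ in which $\lambda$ has coefficient $\pm1$. We may therefore choose a nonreal $\lambda$ for which $B$ is invertible. Then $\mathbb{L}^\nu$ is an orthogonal sum of $B$-invariant planes $\Pi_1,\dots,\Pi_r$, of which only $\Pi_1$ is Lorentzian, and
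$$
B^2=-t_j\;\text{ on }\;\Pi_j,\qquad t_1<0<t_2\le\dots\le t_r .
$$

Let $\xi_j$ be the component of $g$ in $\Pi_j$ and put $\mu_j=\langle\partial_x\xi_j,\partial_y\xi_j\rangle$. Each $\mu_j$ is constant, because $\partial_y\xi_j=B\xi_j$ and $\partial_x^2\xi_j=(4E+t_j)\xi_j$.

We claim that $\mu_2\mu_3<0$. We have $\partial_xg=g_1-v_0g_{-1}$. By \eqref{B}, the vector $(-iB)^m\partial_xg$ is a combination of the $g_k$, $|k|\le m+1$, with real coefficients. For odd $m<\nu-1$, the number $\langle(-iB)^m\partial_xg,g\rangle$ is thus both real and purely imaginary, so it vanishes. For $m=\nu-1$, the coefficients of $g_\nu$ and $g_{-\nu}$ are $1$ and $-v_0v_{-1}\cdots v_{1-\nu}=-1$. The number then has imaginary part $-2\,\mathrm{Im}\,\lambda\ne0$. In terms of the planes $\Pi_j$, this says that
$$
\sum_{j=1}^r\mu_jt_j^{\,s}=0\;\;\text{for}\;\;0\le s\le r-2,\qquad \sum_{j=1}^r\mu_jt_j^{\,r-1}=c\neq0 .
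$$
It follows that $\mu_j\prod_{l\ne j}(t_j-t_l)=c$ for every $j$. So the $t_j$ are distinct and the $\mu_j$ alternate in sign. Since $r\ge3$, the claim is proved.

By the claim, there are $s_2,s_3\in(0,1)$ with $s_2\mu_2+s_3\mu_3=0$. We define $f\colon M\to\mathbb{L}^{\nu+4}$ by replacing the component $\xi_j$ of $g$, for $j=2,3$, with
$$
\sqrt{1-s_j}\;\xi_j(x,y)\oplus\sqrt{s_j}\;\xi_j(x,-y)\in\Pi_j\oplus\Pi_j .
$$
The lengths of $\xi_j$, $\partial_x\xi_j$ and $\partial_y\xi_j$ depend only on $x$. Hence $f$, $\partial_xf$ and $\partial_yf$ have the same squared lengths as $g$, $\partial_xg$ and $\partial_yg$. Moreover,
$$
\langle\partial_xf,\partial_yf\rangle=\sum_{j=1}^r\mu_j-2(s_2\mu_2+s_3\mu_3)=0 .
$$
So $f$ is an isometric immersion into $\mathbb{H}^{2r+3}$. It solves \eqref{L} because $E$ depends only on $x$, and hence it is minimal.

It remains to see that $f$ is substantial. Identifying $\Pi_j$ with $\mathbb{C}$ for $j=2,3$, we have $\xi_j=\psi_j(x)e^{i\sqrt{t_j}\,y}$. The functions $\psi_j$ and $\bar\psi_j$ are linearly independent, because $\mu_j\ne0$. Hence so are the four coordinate functions of $f$ in $\Pi_j\oplus\Pi_j$. For every other $j$, the two coordinate functions of $\xi_j$ are independent, since $g$ is substantial. Finally, coordinate functions that belong to different values of $j$ lie in different eigenspaces of $\partial_y^2$.
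\end{proof}

\section{Global results}

Let $g\colon M\to\mathbb{H}^{2r-1}$ again be a simply connected superconformal surface. Two adapted coordinates are related locally by $z'=\varepsilon z+a$, with $\varepsilon^\nu=1$. Such a change leaves $h_k$ unchanged and multiplies $\phi_k$ by $\varepsilon^{-k}$. By a polynomial Killing field on $M_0$ we mean a choice of one on each adapted chart, such that $X_{kl}$ is multiplied by $\varepsilon^{l-k}$ under these changes.

\begin{lemma}\label{ext}
A polynomial Killing field on one adapted chart extends to $M_0$, with the same nonzero diagonals on every chart. For each $|\lambda|=1$ there is a constant endomorphism $A_\lambda$ of $\mathbb{C}^\nu$ such that, on every adapted chart,
\begin{equation}\label{A}
A_\lambda g^\lambda_k=\sum_lX_{kl}\,g^\lambda_l .
\end{equation}
The family $A_\lambda$ determines $X$.
\end{lemma}

\begin{proof}
On the given chart, the right hand side of \eqref{A} solves \eqref{sys} and has multiplier $\lambda$. This defines $A_\lambda$. On an arbitrary adapted chart, consider the real analytic functions
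\begin{equation}\label{YA}
Y_{kl}(\lambda)=(A_\lambda g_k^\lambda,g_l^\lambda)/h_l,\qquad0\le k,l<\nu .
\end{equation}
On the given chart they agree with \eqref{Y}, so they are Laurent polynomials in $\lambda$ of degree at most some $N$. By Lagrange interpolation, this property amounts to linear relations with constant coefficients, each involving finitely many values of $\lambda$. As $M_0$ is connected, these relations hold on every adapted chart.

Thus \eqref{Y} defines on every chart a periodic matrix $X$ with finitely many nonzero diagonals, and it is the only such matrix that satisfies \eqref{A}. Its entries are real analytic and transform as required. By analytic continuation, equations \eqref{lax1} and \eqref{lax2} hold on every chart, and an entry that vanishes identically on one chart does so on all.
\end{proof}

For surfaces of constant mean curvature, it is well known that umbilic points obstruct the existence of polynomial Killing fields (compare \cite{DH}). The next result rests on a similar mechanism.

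\begin{theorem}\label{zero}
Let $r$ be prime, and let $g\colon M\to\mathbb{H}^{2r-1}$ be a simply connected superconformal surface whose Hopf differential has a zero. Then any minimal isometric immersion of a connected open subset of $M$ into a hyperbolic space $\mathbb{H}^n$ is associate to $g$.
\end{theorem}

\begin{proof}
Suppose that some such immersion $f$ is not associate to $g$. We may assume that it is substantial. By Theorem \ref{killing}, $m=\iota(f)$ is even and $0<m<2r$, so $\gcd(m,\nu)=2$. Moreover, by Lemma \ref{ext} there is a polynomial Killing field $X$ on $M_0$ whose leading index is congruent to $m$ modulo $\nu$.

Let $p$ be a zero of the Hopf differential, and fix $\lambda$. For $0<k<\nu$, the vector $g^\lambda_k/\sqrt{h_k}$ is a unit vector in the complexified tangent space of $\mathbb{H}^{2r-1}$ at $g^\lambda$. These vectors therefore stay in a bounded subset of $\mathbb{C}^\nu$ near $p$, and so does $g^\lambda$. From \eqref{YA} we get
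$$
|Y_{kl}(\lambda)|^2\le C_\lambda\,|h_k/h_l|
$$
on a punctured neighborhood of $p$. Interpolating at finitely many values of $\lambda$, we obtain $|X_{kl}|^2\le C|h_k/h_l|$ there, for all $k,l$.

By Lemma \ref{lead}, the entries of the leading diagonal have a constant nonzero modulus on $M_0$. Hence $|h_l|\le C'|h_{l+m}|$ near $p$, for all $l$. Choose $j>0$ with $1+jm\equiv-1\;\mathrm{mod}\;\nu$. Then
$$
E=h_1\le(C')^{j}\,h_{-1}=(C')^{j}/E,
$$
so $E$, computed in adapted charts, is bounded near $p$.

Now let $w$ be a coordinate around $p$, in which the metric is $2\tilde E|dw|^2$ and the Hopf differential is $\tilde Q\,dw^\nu$. Then $E=\tilde E\,|\tilde Q|^{-2/\nu}$ tends to infinity at $p$. This is a contradiction.
\end{proof}

We call $g$ \emph{cocompact} if there is a group $\Gamma$ of orientation preserving isometries of $M$, acting freely and properly with compact quotient, such that $g\circ\gamma$ is congruent to $g$ for all $\gamma\in\Gamma$. A compact superconformal surface in a hyperbolic manifold of dimension $2r-1$ lifts to a cocompact surface in $\mathbb{H}^{2r-1}$.

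Since $g$ is substantial, $g\circ\gamma=\rho(\gamma)g$ for a unique representation $\rho$ of $\Gamma$ by Lorentz transformations. The Hopf differential is $\Gamma$-invariant. So, by Lemma \ref{ass}, each $g^\lambda$ is cocompact too, and we denote its representation by $\rho_\lambda$.

\begin{lemma}\label{irr}
The representation $\rho$ of a cocompact superconformal surface is irreducible on $\mathbb{C}^\nu$.
\end{lemma}

\begin{proof}
Let $V$ be a proper nonzero invariant subspace. Then $V^\perp$ is invariant as well.

Suppose first that $V\cap V^\perp=0$. Then one of these two subspaces is positive definite, and we let $\xi$ be the component of $g$ in it. The function $(\xi,\xi)\geq0$ descends to $M/\Gamma$ and satisfies $\Delta(\xi,\xi)\ge4(\xi,\xi)$. Integration gives $\xi=0$, which is impossible since $g$ is substantial.

Hence $V\cap V^\perp$ is an invariant line, spanned by a null vector $a$. The function $\phi=(g,a)$ has no zeros, and $d\log|\phi|$ descends to $M/\Gamma$. The component of $a$ in $g^\perp$ has length $|\phi|$, while $\partial g$ and $\bar\partial g$ are orthogonal vectors in $g^\perp$ of squared length $E$. By Bessel's inequality,
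$$
|\partial\phi|^2+|\bar\partial\phi|^2\le E|\phi|^2 .
$$
Therefore
$$
\Delta\log|\phi|=2-\frac2E\,\mathrm{Re}\,\frac{\partial\phi\,\bar\partial\phi}{\phi^2}\ge1,
$$
which contradicts the divergence theorem on $M/\Gamma$.
\end{proof}

In the last theorem, the competing immersion is only defined locally and is not assumed to be equivariant.

\begin{theorem}\label{compact}
Let $g\colon M\to\mathbb{H}^{2r-1}$, $r\geq2$, be a simply connected cocompact superconformal surface. Then any minimal isometric immersion of a connected open subset of $M$ into a hyperbolic space $\mathbb{H}^n$ is associate to $g$.
\end{theorem}

\begin{proof}
By Theorem \ref{killing} and Lemma \ref{ext}, it suffices to show that every polynomial Killing field on $M_0$ is trivial. Suppose that there is a nontrivial one. The trace of $A_\lambda$ equals that of $Y(\lambda)$, so it is a Laurent polynomial in $\lambda$. After subtracting a trivial field, we obtain a nonzero field with $\mathrm{tr}\,A_\lambda=0$ for all $\lambda$. Its diagonals vanish for $|k-l|>N$, for some $N$.

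Among all nonzero fields with these two properties, for this $N$, choose one, $X$, whose leading index $m$ is as large as possible. By Lemma \ref{lead}, the function $(X_{m,0})^\nu$ is a well defined nonzero constant on $M_0$.

Each $\gamma\in\Gamma$ takes adapted charts to adapted charts. So $\gamma^*X$ is a polynomial Killing field with the same nonzero diagonals and the same constant, and its endomorphisms are $\rho_\lambda(\gamma)^{-1}A_\lambda\rho_\lambda(\gamma)$. Hence there is a $\nu$-th root of unity $\chi(\gamma)$ such that the $m$-th diagonal of $\gamma^*X-\chi(\gamma)X$ vanishes. By the choice of $m$,
$$
\gamma^*X=\chi(\gamma)X .
$$

Thus $\chi$ is a character of $\Gamma$, and its kernel $\Gamma'$ has finite index. Each $A_\lambda$ commutes with $\rho_\lambda(\Gamma')$, which acts irreducibly by Lemma \ref{irr} applied to $g^\lambda$ and $\Gamma'$. By Schur's lemma $A_\lambda$ is a scalar, and it vanishes because its trace is zero. Lemma \ref{ext} then gives $X=0$, a contradiction.
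\end{proof}

\begin{thebibliography}{99}

\bibitem{BPW} J. Bolton, F. Pedit and L. M. Woodward, \textit{Minimal surfaces and the affine Toda field model}, J. Reine Angew. Math. \textbf{459} (1995), 119--150.

\bibitem{BW} J. Bolton and L. M. Woodward, \textit{Congruence theorems for harmonic maps from a Riemann surface into $\mathbb{C}P^n$ and $S^n$}, J. London Math. Soc. (2) \textbf{45} (1992), 363--376.

\bibitem{B} R. L. Bryant, \textit{Minimal surfaces of constant curvature in $S^n$}, Trans. Amer. Math. Soc. \textbf{290} (1985), 259--271.

\bibitem{BFPP} F. E. Burstall, D. Ferus, F. Pedit and U. Pinkall, \textit{Harmonic tori in symmetric spaces and commuting Hamiltonian systems on loop algebras}, Ann. of Math. (2) \textbf{138} (1993), 173--212.

\bibitem{C} E. Calabi, \textit{Quelques applications de l'analyse complexe aux surfaces d'aire minima}, in: Topics in Complex Manifolds, Presses de l'Universit\'e de Montr\'eal, 1968, 59--81.

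\bibitem{DG} M. Dajczer and D. Gromoll, \textit{Real Kaehler submanifolds and uniqueness of the Gauss map}, J. Differential Geom. \textbf{22} (1985), 13--28.

\bibitem{DH} J. Dorfmeister and G. Haak, \textit{Investigation and application of the dressing action on surfaces of constant mean curvature}, Q. J. Math. \textbf{51} (2000), 57--73.

\bibitem{H} E. Hulett, \textit{Harmonic superconformal maps of surfaces in $\mathbb{H}^n$}, J. Geom. Phys. \textbf{42} (2002), 139--165.

\bibitem{J} G. D. Johnson, \textit{An intrinsic characterization of a class of minimal surfaces in constant curvature manifolds}, Pacific J. Math. \textbf{149} (1991), 113--125.

\bibitem{L70} H. B. Lawson, Jr., \textit{Complete minimal surfaces in $S^3$}, Ann. of Math. (2) \textbf{92} (1970), 335--374.

\bibitem{L71} H. B. Lawson, Jr., \textit{Some intrinsic characterizations of minimal surfaces}, J. Analyse Math. \textbf{24} (1971), 151--161.

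\bibitem{L80} H. B. Lawson, Jr., \textit{Lectures on Minimal Submanifolds, Vol. I}, Publish or Perish, 1980.

\bibitem{N} R. Naka, \textit{Some results on minimal surfaces with the Ricci condition}, in: Minimal Submanifolds and Geodesics, Kaigai Publications, Tokyo, 1978, 121--142.

\bibitem{S92} M. Sakaki, \textit{Exceptional minimal surfaces with the Ricci condition}, Tsukuba J. Math. \textbf{16} (1992), 161--167.

\bibitem{S94} M. Sakaki, \textit{Minimal surfaces with the Ricci condition in $4$-dimensional space forms}, Proc. Amer. Math. Soc. \textbf{121} (1994), 573--577.

\bibitem{V99} Th. Vlachos, \textit{Minimal surfaces in a sphere and the Ricci condition}, Ann. Global Anal. Geom. \textbf{17} (1999), 129--150.

\bibitem{V08} Th. Vlachos, \textit{Minimal surfaces, Hopf differentials and the Ricci condition}, Manuscripta Math. \textbf{126} (2008), 201--230.

\end{thebibliography}

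\end{document}
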